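\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pf}{\noindent{\bf Proof:\ }}
\newcommand{\epf}{\hspace*{\fill}$\Box$\bigskip}

\begin{document}

\title{Fractional covers and their Gaussian correlation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} {\small Gaussian correlation inequalities bound the measure of an intersection from below by a product over a partition of the constraints. We study whether the partition can be replaced by a fractional cover, as in Shearer's inequality for entropy. For one-sided probabilities of a Gaussian vector, this is possible if and only if the correlations are non-negative. It is also possible for unconditional convex sets, and more generally for convex sets invariant under a common essential reflection group. For arbitrary symmetric convex sets, we prove the inequality after a dilation by $2$, with the exponent $\log 9$; the known correlation inequalities give an exponent which is logarithmic in the number of sets. The sharp inequality remains open in this last case. As an application, we bound persistence and small ball probabilities of invariant Gaussian fields without any tiling argument.}

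\vspace{0.5cm}

\section*{{}}
Correlation inequalities for Gaussian measures have been obtained by quite different methods (see \cite{Slepian}, \cite{Pitt}, \cite{Sidak}, \cite{Royen}, \cite{NT}, \cite{Courtade}), and they are a basic tool in \textit{persistence} and \textit{small ball} problems. They bound the probability of an intersection from below by a product over a \textit{partition} of the constraints. We ask here whether the partition can be replaced by a \textit{fractional cover}.

Let $\gamma$ be the standard Gaussian measure on $\R^n$. Given convex sets $(A_i)_{i\in I}$, where $I=\{1,\dots,m\}$, write $A_S:=\bigcap_{i\in S}A_i$ for $S\subset I$. A fractional cover is a family of weights $\alpha_S\geq0$ such that $\sum_{S\ni i}\alpha_S\geq1$ for all $i$. The question is whether
\begin{equation}\label{shearer}
\gamma(A_I)\ \geq\ \prod_{S\subset I}\gamma(A_S)^{\alpha_S}
\end{equation}
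holds for every fractional cover, in the situations where the sets are known to be positively correlated. The first case which does not follow from partitions is
$$\gamma(A_1\cap A_2\cap A_3)^2\ \geq\ \gamma(A_1\cap A_2)\,\gamma(A_1\cap A_3)\,\gamma(A_2\cap A_3).$$
In other words, we ask whether the set function $S\mapsto-\log\gamma(A_S)$ satisfies \textit{Shearer's inequality} (\cite{CGFS}, \cite{MT}).

Two things can be deduced from earlier work. First, this set function is subadditive, by \cite{Pitt} for decreasing events of a Gaussian vector with non-negative correlations, and by \cite{Royen} for symmetric convex sets. Together with Chv\'atal's theorem on set covers \cite{Chvatal}, this gives (\ref{shearer}) with $(1+\log m)\alpha_S$ in place of $\alpha_S$. For general subadditive functions, a logarithmic loss cannot be avoided (see \cite{Feige}). Second, for one-sided probabilities of a Gaussian vector whose inverse covariance has non-positive off-diagonal entries, the set function is submodular by \cite{KR}, and (\ref{shearer}) follows as it does for entropy. This route is closed in general: submodularity already fails for three half-planes, and (\ref{shearer}) fails for decreasing sets which are not convex (Remark~\ref{counter}).

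The paper has two parts. The first one (Section~\ref{s1}--Section~\ref{s3}) deals with convex sets. Section~\ref{s1} fixes the notation and recalls the results which we use. In Section~\ref{s2} we prove (\ref{shearer}), with no loss, for the families which we call \textit{compatible} (Theorem~\ref{exact}). They include the convex decreasing events of Gaussian vectors with non-negative correlations, and the unconditional convex sets. The proof writes $-\log\gamma(A_I)$ as the value of an optimization problem over adapted drifts, and shares this value among the constraints by means of one \textit{martingale} for each constraint. In Section~\ref{s3} we take arbitrary symmetric convex sets $(K_i)$, and we prove (Theorem~\ref{sym}) that
\begin{equation}\label{introsym}
\gamma(2K_I)\ \geq\ \prod_{S\subset I}\gamma(K_S)^{(\log 9)\,\alpha_S},
\end{equation}
whatever the dimension and the number of sets. The dilation can be taken arbitrarily close to $1$, at a logarithmic cost in the exponent.

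We have not found the question (\ref{shearer}) stated in print, and we do not settle all of it. \textit{For arbitrary symmetric convex sets, we do not know whether (\ref{shearer}) holds with no dilation and with the exponents $\alpha_S$.}

The second part (Section~\ref{s4}--Section~\ref{s5}) contains applications. Section~\ref{s4} gives the complete answer for one-sided probabilities of Gaussian vectors (Theorem~\ref{vectors}). Section~\ref{s5} compares the persistence probability of an invariant Gaussian field on a whole homogeneous space with its persistence probability on an arbitrary subset.

Our tools come from the following sources. The variational formula of Section~\ref{s1} is due to F\"ollmer \cite{Follmer}, Bou\'e and Dupuis \cite{BD}, and Borell \cite{Borell}. Driving several optimal processes by one Brownian motion is the method of \cite{Borell} and \cite{Lehec}. Recently, Courtade \cite{Courtade} proved Royen's inequality by coupling F\"ollmer processes through a common noise; his result concerns partitions. The martingales of Section~\ref{s2} are adjoint processes in the sense of Bismut \cite{Bismut}, and the use of reflection groups for correlation and monotonicity questions goes back at least to \cite{EP}. Section~\ref{s3} rests on the inequality of Milman, Nakamura and Tsuji \cite{MNT}, which we integrate along a diagonal, in the manner of Aumann and Shapley \cite{AS}.

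\section{Preliminaries and notation}\label{s1}

\subsection{Framework}
\textit{Throughout the paper, $I=\{1,\dots,m\}$, and $\gamma$ is the standard Gaussian measure on $\R^n$.} For $S\subset I$, we set $S^c:=I\setminus S$. For sets, $A_S$ denotes the intersection over $i\in S$, with $A_\emptyset=\R^n$. For numbers, vectors or functions, an index $S$ denotes the sum over $i\in S$. We agree that $0^0=1$. A set $K$ is \textit{symmetric} if $K=-K$. For a Borel function $\phi\geq0$ on $\R^n$, we write
$$\Lambda(\phi):=-\log\int_{\R^n}e^{-\phi}\,d\gamma .$$

We use two known inequalities. The first one is the \textit{log-concavity} of $\gamma$ (\cite{Prekopa}): for convex sets $A,B$ and $\theta\in(0,1)$,
\begin{equation}\label{logconcave}
\gamma(\theta A+(1-\theta)B)\geq\gamma(A)^\theta\gamma(B)^{1-\theta}.
\end{equation}
The second one is the main result of \cite{MNT}, and is needed only for symmetric sets in Section~\ref{s3}: \textit{for all symmetric convex sets $A,B\subset\R^n$,}
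\begin{equation}\label{mnt}
\gamma(A)\,\gamma(B)\leq\gamma(A\cap B)\,\gamma(A+B).
\end{equation}

\subsection{Fractional covers and prices}
A \textit{fractional cover} of $I$ is a family $(\alpha_S)_{S\subset I}$ of non-negative numbers such that $\sum_{S\ni i}\alpha_S\geq1$ for all $i\in I$. The next lemma is a form of the Bondareva--Shapley theorem (see \cite{Shapley}). We call the numbers $p_i$ in its statement \textit{prices}.

\begin{lemma}\label{lp}
Let $f$ be a map from the subsets of $I$ to $[0,\infty)$, and let $a\geq0$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $a\leq\sum_S\alpha_Sf(S)$ for every fractional cover $\alpha$.
\item There exists $p\in[0,\infty)^I$ such that $p_I=a$, and $p_S\leq f(S)$ for all $S\subset I$.
\end{enumerate}
\end{lemma}
\pf
If $(ii)$ holds, then $a=p_I\leq\sum_S\alpha_Sp_S\leq\sum_S\alpha_Sf(S)$. Conversely, by linear programming duality, the maximum of $p_I$ over all $p\geq0$ such that $p_S\leq f(S)$ for all $S$ is the minimum of $\sum_S\alpha_Sf(S)$ over fractional covers. Under $(i)$ this maximum is at least $a$, and a multiple of a maximizer satisfies $(ii)$.
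\epf

\subsection{The optimal adapted drift}
Let $(B_t)_{t\in[0,1]}$ be a standard Brownian motion in $\R^n$, and let $(\mathcal F_t)$ be its augmented filtration. We denote by $\mathcal V$ the set of non-negative, smooth, convex functions on $\R^n$ whose first and second derivatives are bounded. For $\phi\in\mathcal V$, $t\in[0,1)$ and $x\in\R^n$, let $\nu^\phi_{t,x}$ be the probability measure whose density is proportional to
$$z\mapsto\exp\Big(-\phi(z)-\frac{|z-x|^2}{2(1-t)}\Big),$$
and set $b^\phi(t,x):=\int\nabla\phi\,d\nu^\phi_{t,x}$. The following facts are classical (\cite{Follmer}, \cite{BD}, \cite{Borell}, \cite{Lehec}). We include the short proof for this class of functions.

\begin{lemma}\label{follmer}
For $\phi\in\mathcal V$, the equation
$$X_t=B_t-\int_0^tb^\phi(s,X_s)\,ds$$
has a unique $(\mathcal F_t)$-adapted solution $X^\phi$. Moreover,
\begin{equation}\label{value}
\Lambda(\phi)=\E\Big[\phi(X^\phi_1)+\frac12\int_0^1|b^\phi(t,X^\phi_t)|^2dt\Big],
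\end{equation}
and, for every bounded continuous function $h$ and every $t<1$,
\begin{equation}\label{conditional}
\E\big[h(X_1^\phi)\,\big|\,\mathcal F_t\big]=\int h\,d\nu^\phi_{t,X^\phi_t}\quad a.s.
\end{equation}
\end{lemma}
\pf
Set $v(t,x):=\E\,e^{-\phi(x+B_{1-t})}$ and $u:=-\log v$. Then $\nabla u=b^\phi$, and $\nabla^2u(t,x)$ is the mean of $\nabla^2\phi$ minus the covariance matrix of $\nabla\phi$, both taken under $\nu^\phi_{t,x}$. Thus $b^\phi$ is bounded, and it is Lipschitz in $x$ uniformly in $t$. This gives the first assertion.

Since $v$ solves the backward heat equation, $\partial_tu+\frac12\Delta u=\frac12|\nabla u|^2$. It\^o's formula yields
$$du(t,X_t^\phi)=b^\phi(t,X_t^\phi)\cdot dB_t-\tfrac12|b^\phi(t,X_t^\phi)|^2dt .$$
As $u(0,0)=\Lambda(\phi)$ and $u(1,\cdot)=\phi$, we obtain (\ref{value}).

Finally, let $q(t,x):=\int h\,d\nu^\phi_{t,x}$. The product $qv$ also solves the backward heat equation, so that $\partial_tq+\frac12\Delta q-b^\phi\cdot\nabla q=0$. The function $q$ is bounded, and it extends continuously to $t=1$ with $q(1,\cdot)=h$. Hence $q(t,X_t^\phi)$ is a bounded martingale with terminal value $h(X_1^\phi)$, which is (\ref{conditional}).
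\epf

\section{Compatible convex sets, and their prices}\label{s2}
This section proves (\ref{shearer}) for the families of Definition~\ref{compatible}. Lemma~\ref{prices}, which holds for all convex functions, is the main step. It attaches a martingale and a price to each constraint, and shows that these prices are admissible as soon as the martingales have non-negative scalar products. Lemma~\ref{signs} checks this sign condition for compatible families.

\subsection{Definition, examples}
For a non-empty closed convex set $A$, we denote by $N(A)$ the set of its \textit{outer normals}, that is, of all $\xi\in\R^n$ such that $x\mapsto\xi\cdot x$ attains a maximum on $A$.

\begin{definition}\label{compatible}
A family $(A_i)_{i\in I}$ of non-empty closed convex subsets of $\R^n$ is compatible if there exists a finite group $G$, generated by orthogonal reflections in hyperplanes and possibly trivial, with the following properties.
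\begin{enumerate}[(i)]
\item Each $A_i$ is invariant under $G$.
\item If $P$ denotes the orthogonal projection on the space of vectors fixed by $G$, then $P\xi\cdot P\xi'\geq0$ for all $i\neq j$, $\xi\in N(A_i)$ and $\xi'\in N(A_j)$.
\end{enumerate}
\end{definition}

\begin{example}\label{examples}
\begin{enumerate}[(i)]
\item Let $a_1,\dots,a_k\in\R^n$ have non-negative scalar products, and let $D_i\subset\R^k$ be closed convex sets which are decreasing for the coordinatewise order. If they are non-empty, the sets
$$A_i:=\{x\in\R^n:(a_1\cdot x,\dots,a_k\cdot x)\in D_i\}$$
are compatible, with $G$ trivial. Indeed, if $a_l\cdot v\leq0$ for all $l$, then $A_i+v\subset A_i$, so that $\xi\cdot v\leq0$ for all $\xi\in N(A_i)$. By Farkas' lemma, $\xi$ is a non-negative combination of the $a_l$.
\item If $G$ is essential, that is, if it fixes no vector other than $0$, then $(ii)$ of Definition~\ref{compatible} is void. Thus any family of non-empty closed unconditional convex sets is compatible. So is any such family of convex sets having the symmetries of a given regular simplex centred at $0$.
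\item The two situations can be mixed. For instance, closed convex sets which are unconditional in the first $k$ coordinates, and decreasing in the other ones, form a compatible family.
\end{enumerate}
\end{example}

\subsection{Prices from martingales}
Let $\phi_1,\dots,\phi_m\in\mathcal V$, and let $X:=X^{\phi_I}$ be the process of Lemma~\ref{follmer} associated with their sum. For $i\in I$ and $t<1$, define
\begin{equation}\label{ydef}
b_i(t,x):=\int\nabla\phi_i\,d\nu^{\phi_I}_{t,x},\qquad y_i(t):=b_i(t,X_t).
\end{equation}
By (\ref{conditional}), $y_i(t)=\E[\nabla\phi_i(X_1)\,|\,\mathcal F_t]$ is a bounded martingale. The drift of $X$ is $-y_I$. We set
\begin{equation}\label{pdef}
p_i:=\E\Big[\phi_i(X_1)+\frac12\int_0^1y_i\cdot y_I\,dt\Big].
\end{equation}

\begin{lemma}\label{prices}
We have $p_I=\Lambda(\phi_I)$ and, for all $S\subset I$,
\begin{equation}\label{priceineq}
\Lambda(\phi_S)\ \geq\ p_S+\frac12\,\E\int_0^1y_S\cdot y_{S^c}\,dt .
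\end{equation}
In particular, if $b_i\cdot b_j\geq0$ everywhere for all $i\neq j$, then $\Lambda(\phi_I)\leq\sum_S\alpha_S\Lambda(\phi_S)$ for every fractional cover $\alpha$.
\end{lemma}
\pf
The identity $p_I=\Lambda(\phi_I)$ is (\ref{value}). Fix $S$, and let $X':=X^{\phi_S}$ be driven by the \textit{same} Brownian motion as $X$. Denote its drift by $-w$. The process $w$ is bounded and adapted, and
$$X_1'-X_1=\int_0^1(y_I-w)\,dt .$$
Since $y_I(t)-w(t)$ is $\mathcal F_t$-measurable, Fubini's theorem gives
$$\E\big[\nabla\phi_S(X_1)\cdot(X_1'-X_1)\big]=\E\int_0^1y_S\cdot(y_I-w)\,dt .$$
By convexity, $\phi_S(X_1')\geq\phi_S(X_1)+\nabla\phi_S(X_1)\cdot(X_1'-X_1)$. Applying (\ref{value}) to $\phi_S$, we obtain
\begin{align*}
\Lambda(\phi_S)&\geq\E\Big[\phi_S(X_1)+\int_0^1\Big(y_S\cdot y_I-y_S\cdot w+\frac12|w|^2\Big)dt\Big]\\
&\geq\E\Big[\phi_S(X_1)+\int_0^1\Big(y_S\cdot y_I-\frac12|y_S|^2\Big)dt\Big].
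\end{align*}
The last integrand equals $\frac12\,y_S\cdot y_I+\frac12\,y_S\cdot y_{S^c}$, which proves (\ref{priceineq}).

Under the sign condition, $y_S\cdot y_{S^c}\geq0$, so that $p_S\leq\Lambda(\phi_S)$. Moreover $y_i\cdot y_I\geq|y_i|^2$ and $\phi_i\geq0$, so that $p_i\geq0$. Lemma~\ref{lp} gives the last assertion.
\epf

\begin{lemma}\label{signs}
Let $G$ be a finite group generated by orthogonal reflections, and let $P$ be the orthogonal projection on its fixed space. Assume that $\phi_1,\dots,\phi_m\in\mathcal V$ are invariant under $G$, and that
$$P\nabla\phi_i(z)\cdot P\nabla\phi_j(z')\geq0\qquad\text{for all }i\neq j\text{ and }z,z'\in\R^n .$$
Then the maps (\ref{ydef}) satisfy $b_i(t,x)\cdot b_j(t,x)\geq0$ for all $i\neq j$, $t<1$ and $x\in\R^n$.
\end{lemma}
\pf
Fix $t$ and $x$. Integrating the hypothesis in $z$ and $z'$ gives $Pb_i\cdot Pb_j\geq0$. It remains to treat $\xi_i:=b_i-Pb_i$, and we may assume that $G$ is not trivial.

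The point $x$ lies in a closed chamber of $G$. Let $a_1,\dots,a_k$ be the simple roots of this chamber (see Chapter~1 of \cite{Humphreys}). They form a basis of $\ker P$, the reflection $\sigma_l$ in $a_l^\perp$ belongs to $G$, and
$$a_l\cdot x\geq0,\qquad a_l\cdot a_{l'}\leq0\quad\text{for }l\neq l' .$$

We first show that $a_l\cdot b_i\geq0$. On each line parallel to $a_l$, the function $\phi_i$ is convex, and symmetric with respect to $a_l^\perp$. Hence $a_l\cdot\nabla\phi_i$ is odd under $\sigma_l$, and non-negative on the half-space $H:=\{z:a_l\cdot z>0\}$. Since $\phi_I\circ\sigma_l=\phi_I$, the number $a_l\cdot b_i$ is a positive multiple of
$$\int_Ha_l\cdot\nabla\phi_i(z)\,e^{-\phi_I(z)}\Big(e^{-\frac{|z-x|^2}{2(1-t)}}-e^{-\frac{|\sigma_lz-x|^2}{2(1-t)}}\Big)dz .$$
This integral is non-negative, because $|z-x|\leq|\sigma_lz-x|$ for $z\in H$. Thus $a_l\cdot\xi_i\geq0$ for all $l$ and $i$.

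Now write $\xi_i=\xi^+-\xi^-$, where $\xi^+$ and $\xi^-$ are non-negative combinations of disjoint sets of simple roots. Then
$$0\leq\xi_i\cdot\xi^-=\xi^+\cdot\xi^--|\xi^-|^2\leq-|\xi^-|^2 ,$$
so that $\xi^-=0$. Therefore $\xi_i$ is a non-negative combination of the $a_l$. Since $a_l\cdot\xi_j\geq0$ for all $l$, we obtain $\xi_i\cdot\xi_j\geq0$.
\epf

\subsection{The inequality for compatible families}

\begin{theorem}\label{exact}
Let $(A_i)_{i\in I}$ be a compatible family of convex sets in $\R^n$. Then, for every fractional cover $\alpha$,
$$\gamma(A_I)\ \geq\ \prod_{S\subset I}\gamma(A_S)^{\alpha_S}.$$
\end{theorem}
\pf
Let $d_i$ be the Euclidean distance to $A_i$. It is convex, $1$-Lipschitz and invariant under $G$. Wherever it exists, $\nabla d_i$ belongs to $N(A_i)$: it vanishes on $A_i$, and outside $A_i$ it is an outer normal at the nearest point.

For $k\geq1$, let $\eta_k$ be a smooth radial probability density supported in the ball of radius $k^{-2}$, and set $\phi_i^k:=k\,d_i*\eta_k$. These functions belong to $\mathcal V$, and they are invariant under $G$. Their gradients are averages of elements of $N(A_i)$, so that, by bilinearity, they meet the hypothesis of Lemma~\ref{signs}. Lemma~\ref{prices} then yields
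$$\int e^{-\phi_I^k}d\gamma\ \geq\ \prod_{S\subset I}\Big(\int e^{-\phi_S^k}d\gamma\Big)^{\alpha_S}.$$
Since $|\phi_i^k-kd_i|\leq1/k$, the functions $e^{-\phi_S^k}$ converge pointwise to $1_{A_S}$. We conclude by dominated convergence.
\epf

\begin{remark}\label{counter}
\begin{enumerate}[(i)]
\item For compatible families, $S\mapsto-\log\gamma(A_S)$ need not be submodular. In the plane, take $A_1=\{x_1\leq0\}$, $A_2=\{x_2\leq0\}$ and $A_3=\{x_1+x_2\leq0\}$. Then
$$\gamma(A_{\{1,2,3\}})\,\gamma(A_3)=\tfrac18<\tfrac9{64}=\gamma(A_{\{1,3\}})\,\gamma(A_{\{2,3\}}).$$
The same strict inequality holds, for small $r$, with the unconditional sets $\{|x_1|\leq r\}$, $\{|x_2|\leq r\}$ and $\{|x_1|+|x_2|\leq2r\}$, since the corresponding areas satisfy $4r^2\cdot8r^2<(6r^2)^2$.
\item Convexity cannot be dropped, although it plays no role in \cite{Pitt}. In $\R^3$, let $A_i$ be the decreasing set of points such that $x_j\leq c$ for at least one $j\neq i$, and put $q:=\gamma(\{x_1\leq c\})$. Each pairwise intersection has measure at least $q$, while the triple intersection has measure at most $3q^2$. If $q<1/9$, then (\ref{shearer}) fails for the cover by pairs with weights $1/2$.
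\item Equality holds in Theorem~\ref{exact} when the sets depend on disjoint groups of coordinates and $\sum_{S\ni i}\alpha_S=1$ for all $i$.
\end{enumerate}
\end{remark}

\section{Symmetric convex sets, under dilations}\label{s3}
For general symmetric convex sets, the sign condition of Lemma~\ref{prices} is not available. We shrink all the sets at the same rate instead, and we bound the cost of each infinitesimal step (Lemma~\ref{step}). Log-concavity splits this cost along the fractional cover. Inequality (\ref{mnt}) then bounds the share of $S$ by a quantity which involves $K_S$ alone, and only at comparable scales. This localization in scale is what makes the sum of the steps finite (Theorem~\ref{sym}).

\subsection{One step}
In this subsection, $K_1,\dots,K_m$ are closed symmetric convex sets with non-empty interiors, and $\alpha$ is a fractional cover. For $r>0$, we set
$$f_S(r):=-\log\gamma(rK_S),\qquad f:=f_I,\qquad g:=\sum_{S\subset I}\alpha_Sf_S .$$
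Each $K_S$ contains a ball centred at $0$. Hence these functions are finite, non-negative and non-increasing, and they tend to $0$ at infinity. By (\ref{logconcave}), they are convex.

\begin{lemma}\label{step}
For $0<\rho<r$, the left derivative of $f$ satisfies
$$-f'_-(r)\ \leq\ \frac{g(\rho)-g(r+\rho)}{r-\rho}.$$
\end{lemma}
\pf
For $s\in(0,\infty)^I$, let $F(s):=-\log\gamma\big(\bigcap_is_iK_i\big)$. This function is non-increasing in each variable. It is convex by (\ref{logconcave}), because
$$\theta\bigcap_is_iK_i+(1-\theta)\bigcap_is_i'K_i\ \subset\ \bigcap_i\big(\theta s_i+(1-\theta)s_i'\big)K_i .$$

Denote by $1_S$ the indicator vector of $S$, and let $s^S:=r1_I-(r-\rho)1_S$. The set corresponding to $s^S$ is $\rho K_S\cap rK_I$. Since $K_I\subset K_S$, we have $\rho K_S+rK_I\subset(r+\rho)K_S$. Applying (\ref{mnt}) to $A=\rho K_S$ and $B=rK_I$ therefore gives
\begin{equation}\label{share}
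F(s^S)-f(r)\ \leq\ f_S(\rho)-f_S(r+\rho).
\end{equation}

Let $h>0$ be small enough for the numbers $\beta_S:=h\alpha_S/(r-\rho)$ to have a sum at most $1$. The convex combination
$$s:=\Big(1-\sum_S\beta_S\Big)r1_I+\sum_S\beta_Ss^S=r1_I-h\sum_S\alpha_S1_S$$
has all its coordinates at most $r-h$, since $\alpha$ is a fractional cover. By monotonicity, convexity and (\ref{share}),
$$f(r-h)-f(r)\leq F(s)-f(r)\leq\sum_S\beta_S\big(F(s^S)-f(r)\big)\leq h\,\frac{g(\rho)-g(r+\rho)}{r-\rho}.$$
It remains to divide by $h$ and to let $h$ tend to $0$.
\epf

\subsection{The inequality for symmetric sets}

\begin{theorem}\label{sym}
Let $K_1,\dots,K_m$ be non-empty closed symmetric convex sets in $\R^n$, and let $1<\lambda\leq2$. Then, for every fractional cover $\alpha$,
$$\gamma(\lambda K_I)\ \geq\ \prod_{S\subset I}\gamma(K_S)^{c(\lambda)\alpha_S},\qquad\text{where}\quad c(\lambda):=\log\frac9{\lambda-1}.$$
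\end{theorem}
\pf
If some $K_i$ has empty interior, then the right hand side vanishes. Otherwise, we use the notation above, and we have to prove that $f(\lambda)\leq c(\lambda)g(1)$. Being convex, $f$ is the integral of its left derivative.

For $r\geq2$, apply Lemma~\ref{step} with $\rho=r/2$. For $R\geq6$ we obtain
\begin{align*}
f(2)-f(R)&\leq2\int_2^R\big(g(r/2)-g(3r/2)\big)\frac{dr}r\\
&=2\int_1^3g(t)\frac{dt}t-2\int_{R/2}^{3R/2}g(t)\frac{dt}t\ \leq\ g(1)\log9 .
\end{align*}
Letting $R$ tend to infinity gives $f(2)\leq g(1)\log9$. For $\lambda\leq r\leq2$, apply Lemma~\ref{step} with $\rho=1$. This gives
$$f(\lambda)-f(2)\leq g(1)\int_\lambda^2\frac{dr}{r-1}=g(1)\log\frac1{\lambda-1}.$$
Adding the two estimates completes the proof.
\epf

Taking $\lambda$ close to $1$ removes the dilation, with an exponent which depends on the dimension but not on the number of sets.

\begin{corollary}\label{nodilation}
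Under the assumptions of Theorem~\ref{sym},
$$\gamma(K_I)\ \geq\ \prod_{S\subset I}\gamma(K_S)^{(8+\log n)\alpha_S}.$$
\end{corollary}
\pf
We may assume that the interiors are non-empty. Set $a:=f(1)$.

Suppose first that $a\leq1$. A point outside $K_I$ lies outside $K_S$ for a family of sets $S$ of total weight at least $1$. Hence
$$\frac a2\leq1-e^{-a}\leq\sum_S\alpha_S\big(1-\gamma(K_S)\big)\leq g(1),$$
which is enough.

Suppose now that $a>1$, and let $\mu$ be the measure $\gamma$ conditioned on $K_I$. Differentiating $\gamma(rK_I)=(2\pi)^{-n/2}r^n\int_{K_I}e^{-r^2|x|^2/2}dx$ gives
$$d:=-f'(1)=n-\int|x|^2d\mu\ \geq\ 0 .$$
For $s\geq0$, we have $e^{-a}\int e^{-s|x|^2/2}d\mu\leq(1+s)^{-n/2}$. By Jensen's inequality and $\log(1+s)\geq s-s^2/2$, this implies $a\geq sd/2-ns^2/4$. The choice $s=d/n$ yields $d\leq2\sqrt{na}$.

Take $\lambda:=1+1/(4\sqrt n)$. By the convexity of $f$ and Theorem~\ref{sym},
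$$a\leq f(\lambda)+(\lambda-1)d\leq c(\lambda)g(1)+\frac{\sqrt a}2\leq c(\lambda)g(1)+\frac a2 .$$
Thus $a\leq2\log(36\sqrt n)\,g(1)\leq(8+\log n)\,g(1)$.
\epf

\begin{remark}
\begin{enumerate}[(i)]
\item No fixed dilation allows an exponent smaller than $1$ in Theorem~\ref{sym}, as a single thin slab shows.
\item Suppose that $F$ is convex as a function of $(\log s_i)_{i\in I}$. This follows from the Gaussian form of the logarithmic Brunn--Minkowski inequality of \cite{BLYZ}, which we have not used. The proof of Lemma~\ref{step} then gives $r\log(r/\rho)$ in place of $r-\rho$. Under this assumption, the choice $\rho=r/\lambda$ gives the exponent $\log(1+\lambda)/\log\lambda$ for every $\lambda>1$, and this exponent tends to $1$ as $\lambda$ tends to infinity.
\end{enumerate}
\end{remark}

\section{Applications to Gaussian vectors}\label{s4}
We now state the previous results in terms of random variables. The first assertion of Theorem~\ref{vectors} shows that the condition under which Slepian's product bound \cite{Slepian} holds is also sufficient for all fractional covers. The second assertion is the corresponding extension of the inequalities of \v Sid\'ak \cite{Sidak} and Royen \cite{Royen}, up to universal constants.

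\begin{theorem}\label{vectors}
Let $(Z_i)_{i\in I}$ be a centred Gaussian vector.
\begin{enumerate}[(i)]
\item The inequality
$$\PP(Z_i\leq t_i,\ i\in I)\ \geq\ \prod_{S\subset I}\PP(Z_i\leq t_i,\ i\in S)^{\alpha_S}$$
holds for all $t\in\R^I$ and all fractional covers $\alpha$ if and only if $\E[Z_iZ_j]\geq0$ for all $i,j$.
\item With no assumption on the covariance, for all $t\in(0,\infty)^I$, all $\lambda\in(1,2]$ and all fractional covers $\alpha$,
$$\PP(|Z_i|\leq\lambda t_i,\ i\in I)\ \geq\ \prod_{S\subset I}\PP(|Z_i|\leq t_i,\ i\in S)^{c(\lambda)\alpha_S}.$$
\end{enumerate}
\end{theorem}
\pf
Realize $Z_i$ as the linear form $x\mapsto a_i\cdot x$ on $(\R^m,\gamma)$, so that $a_i\cdot a_j=\E[Z_iZ_j]$. Assertion $(ii)$ is Theorem~\ref{sym} for the slabs $\{|a_i\cdot x|\leq t_i\}$.

If the covariances are non-negative, then the sets $\{a_i\cdot x\leq t_i\}$ are compatible by Example~\ref{examples}, unless one of them is empty, in which case both sides vanish. Theorem~\ref{exact} then gives the inequality in $(i)$.

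Conversely, suppose that $Z_j$ and $Z_k$ have correlation $\varrho<0$. Take the cover by singletons and $t_j=t_k=0$, and let the other thresholds tend to $+\infty$. The left hand side tends to $\frac14+\frac1{2\pi}\arcsin\varrho$ and the right hand side to $\frac14$, so that the inequality fails.
\epf

The first assertion of the next corollary says that the events can be compared with independent ones, with no loss on the full intersection. The second one is the analogue of Han's inequality for entropy (see \cite{MT}).

\begin{corollary}
Let $(A_i)_{i\in I}$ be a compatible family such that $\gamma(A_I)>0$.
\begin{enumerate}[(i)]
\item There exist $q_1,\dots,q_m\in(0,1]$ such that $\gamma(A_S)\leq\prod_{i\in S}q_i$ for all $S\subset I$, with equality for $S=I$.
\item The mean of $-\frac1k\log\gamma(A_S)$ over the subsets $S$ of cardinality $k$ is a non-increasing function of $k\in\{1,\dots,m\}$.
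\end{enumerate}
\end{corollary}
\pf
For $(i)$, combine Theorem~\ref{exact} with Lemma~\ref{lp}, and set $q_i:=e^{-p_i}$. For $(ii)$, apply Theorem~\ref{exact} to a subfamily of cardinality $k+1$, covered by its subsets of cardinality $k$ with weights $1/k$. Then average over all such subfamilies.
\epf

\section{Applications to invariant Gaussian fields}\label{s5}
The usual lower bounds for persistence probabilities cover the index set by translates of a smaller set (see for instance \cite{DM}). They are efficient only when this set nearly tiles. Its translates always form an efficient \textit{fractional} cover, so that the previous results remove this restriction.

\subsection{Compact homogeneous spaces}
Let a compact metrizable group $\Gamma$ act continuously and transitively on a compact metric space $M$, and let $\sigma$ be the invariant probability on $M$.

\begin{corollary}\label{homogeneous}
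Let $(Z_v)_{v\in M}$ be a continuous centred Gaussian field whose law is invariant under $\Gamma$. Let $V\subset M$ be closed, with $\sigma(V)>0$. Then, for all $\ell>0$,
$$\PP\Big(\sup_M|Z|\leq2\ell\Big)\ \geq\ \PP\Big(\sup_V|Z|\leq\ell\Big)^{(\log9)/\sigma(V)}.$$
If the covariance is non-negative, then, for all $\ell\in\R$,
$$\PP\Big(\sup_MZ\leq\ell\Big)\ \geq\ \PP\Big(\sup_VZ\leq\ell\Big)^{1/\sigma(V)}.$$
\end{corollary}
\pf
Take for $I$ a finite subset of $M$, and let $\tau$ be distributed according to the Haar probability of $\Gamma$. Each point belongs to $\tau V$ with probability $\sigma(V)$. Hence
$$\alpha_S:=\frac{\PP(I\cap\tau V=S)}{\sigma(V)}$$
defines a fractional cover of $I$, of total weight $1/\sigma(V)$. If $\alpha_S>0$, then $S$ is contained in a translate of $V$. By invariance, the probability of the constraints on $S$ is then at least that of the constraints on $V$.

Theorem~\ref{vectors} therefore gives both inequalities with $I$ in place of $M$. We let $I$ increase to a countable dense subset of $M$, and we conclude by continuity of the field.
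\epf

\begin{remark}
Let $M$ be the unit sphere of $\R^{d+1}$, and let $V$ be a cap of measure $1/3$. At least $d+2$ such caps are needed to cover $M$, since any $d+1$ vectors have non-positive scalar products with some unit vector. A covering argument thus gives an exponent at least $d+2$. The exponents in Corollary~\ref{homogeneous} are $3\log9$ and $3$ in every dimension.
\end{remark}

\subsection{Stationary fields}
Shearer's inequality is known to imply an \textit{infimum rule} for entropy (see \cite{DFR}), and the same argument applies here. The existence of the limit below already follows from subadditivity. The new point is that the infimum may be taken over all finite sets, and not only over boxes or tiles.

\begin{corollary}
Let $(Z_v)_{v\in\mathbb Z^d}$ be a stationary centred Gaussian field with non-negative covariance, and let $\ell\in\R$. For a finite set $V\subset\mathbb Z^d$, put $\psi(V):=-\log\PP(Z_v\leq\ell,\ v\in V)$. Then, with $Q_N:=\{1,\dots,N\}^d$,
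$$\lim_{N\to\infty}\frac{\psi(Q_N)}{|Q_N|}=\inf\Big\{\frac{\psi(V)}{|V|}\ :\ V\subset\mathbb Z^d\text{ finite and non-empty}\Big\}.$$
\end{corollary}
\pf
Each term of the sequence is at least the infimum. Conversely, fix $V$. Each point of $Q_N$ belongs to exactly $|V|$ translates of $V$, and $|Q_N-V|$ translates meet $Q_N$. Giving the weight $1/|V|$ to the trace of each of them defines a fractional cover of $Q_N$. By Theorem~\ref{vectors} and stationarity,
$$\psi(Q_N)\leq\frac{|Q_N-V|}{|V|}\,\psi(V).$$
Since $|Q_N-V|/|Q_N|$ tends to $1$, the upper limit is at most $\psi(V)/|V|$.
\epf

\end{document}
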